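\documentclass[11pt, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\dP}{\mathrm{P}}
\newcommand{\dQ}{\mathrm{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\rde}{\mathrm{RDE}}
\newcommand{\Rco}{R_{\mathtt{CO}}}
\newcommand{\Reg}{\mathcal{R}^{\Delta}_{\mathtt{CO}}}
\newcommand{\ack}{\mathtt{ACK}}
\newcommand{\nack}{\mathtt{NACK}}
\newcommand{\err}{\mathtt{ERR}}

\begin{document}

\title{A Short Analysis of Universal Multiparty Data Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
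\maketitle

\begin{abstract}
Several parties hold correlated sequences and wish to learn all of them by broadcasting as few bits as possible, without knowing the correlation. Tyagi and Watanabe proved that their recursive data exchange protocol (RDE) does so, for every individual input of length $n$, at a rate within $\cO(n^{-1/2})$ of the optimum for the joint type of the input. We give a short proof of their theorem, for the same protocol and for every step size. The proof follows a single set function, entropy minus rate. A set of parties can recover each other's data when it minimizes this function over its nonempty subsets, and this forces every newly merged group to have nearly the same value as the groups already transmitting. We also recover the applications to independent and identically distributed data and to secret key agreement, with the gap to the optimal rate reduced from $\cO(n^{-1/2}\sqrt{\log n})$ to $\cO(n^{-1/2})$.
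\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In the omniscience problem, each of $m$ parties observes a sequence of length $n$, and the parties talk over a noiseless broadcast channel until all of them know all the sequences. For independent and identically distributed (IID) data with a known distribution, Csisz\'ar and Narayan \cite{CN04} showed that the least possible rate is the value $\Rco$ of a linear program. If the distribution is unknown, the parties cannot write this program down. For a single sender and a single receiver, the remedy is to send hash bits in small batches until the receiver acknowledges \cite{Dra04,YH10}. With more parties, one must also decide who sends the next batch.

Tyagi and Watanabe \cite{TW17} solved this problem with the \emph{recursive data exchange protocol} ($\rde$), in which parties that have recovered each other's data merge and continue as one. Their main theorem\footnote{Results and protocols of \cite{TW17} are numbered as in the arXiv version.} \cite[Theorem 3]{TW17} says that $\rde$ nearly attains $\Rco$ of the joint type on every individual input. The difficulty is to show that the rates remain balanced after a merger. In \cite{TW17}, this is done by comparing them with the solutions of auxiliary linear systems. The comparison takes five lemmas \cite[Lemmas 7--11]{TW17}, one of them an induction on the number of parts, and then a case analysis that carries a four-part invariant from one merger to the next \cite[Theorem 2]{TW17}. We know of no other proof.

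In this paper, we replace that argument with two short lemmas about the \emph{residual} of a set of parties, namely its empirical entropy minus the rate it has sent. The Slepian--Wolf constraints for local omniscience in a set $A$ say precisely that $A$ has the least residual among its nonempty subsets. Suppose that some groups merge into $A$. Then the residual of $A$ is at most that of each of these groups. One round earlier, it was at least that of one of them, since otherwise a subset of $A$ with least residual would already have caused a merger. So $A$ takes over the residual of its groups, up to the change in one round. No target rates have to be computed, and the only outside facts needed for the main theorem are the submodularity of entropy and the counting of types.

Several ingredients come from earlier work. The protocol, and the idea of keeping differences of rates equal to differences of entropies, are from \cite{TW17}; a variant for known distributions appears in \cite{TW17b}. Our error bound is the usual random binning estimate, as in \cite[Lemma 12]{TW17}, and our final averaging over a partition is the lower bound argument of \cite{CN04}. Minimizing entropy minus rate is a standard step in algorithms that compute optimal rates for a known distribution \cite{MPEGR11,DCZKS16}, and omniscience in stages is studied in that setting in \cite{CAZDLS16,DSR19}. The uncrossing in Lemma~\ref{l:sets} is also standard. It does the work of \cite[Lemmas 9 and 10]{TW17}, and our decodable sets are analogous to the solid sets of a digraph \cite{BBF05}. We do not use the formula for $\Rco$ as a maximum over partitions \cite{CZ10}, for which a new proof was recently given in \cite{PB26}.

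Section~\ref{s:problem} states the problem, and Section~\ref{s:ideal} explains the idea in an idealized setting. The protocol and the main theorem are in Section~\ref{s:full}, and the application to secret keys is in Section~\ref{s:sk}. Proofs are collected in Section~\ref{s:proofs}.

\emph{Notations.} The set of parties is $\cM=\{1,\ldots,m\}$, $m\ge2$, and party $i$ has a finite alphabet $\cX_i$. For $A\subseteq\cM$, let $\cX_A=\prod_{i\in A}\cX_i$, $\bx_A=(\bx_i:i\in A)$, and $R_A=\sum_{i\in A}R_i$. The joint type of $\bx_A$ is $\dP_{\bx_A}$, entropy under a distribution $\dQ$ is $H_\dQ$, and logarithms are to base $2$. Put
\[
p(n)=(n+1)^{|\cX_\cM|}.
\]
We use three standard counts \cite[Chapter 2]{CK11}. There are at most $p(n)$ types on any $\cX_A$. For $B\subseteq A$ and a fixed $\by_{A\setminus B}$, at most $2^{nH_\dQ(X_B|X_{A\setminus B})}$ choices of $\by_B$ give $\by_A$ the type $\dQ$. At least $2^{nH(\dQ)}/p(n)$ sequences have a given type $\dQ$.

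%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Communication for omniscience}\label{s:problem}

Party $i$ observes $\bx_i\in\cX_i^n$, and all parties see public coins that are independent of the data. They broadcast bits in turns, with the transcript so far determining who speaks next and when to stop. Omniscience is attained if every party then outputs $\bx=\bx_\cM$.

The benchmark for a distribution $\dP$ on $\cX_\cM$ is the minimum rate of communication for omniscience (CO) \cite{CN04},
\begin{equation}\label{e:lp}
\Rco(\dP)=\min\big\{R_\cM:\ R_B\ge H_\dP(X_B|X_{\cM\setminus B})\ \text{ for all } B\subsetneq\cM\big\}.
\end{equation}
The choice $R_i=\log|\cX_i|$ shows that $\Rco(\dP)\le\log|\cX_\cM|$. The decoders use the same constraints within a set $A$, with a margin $\Delta>0$. For a distribution $\dQ$ on $\cX_A$, let $\Reg(A|\dQ)$ be the set of vectors $\bR=(R_1,\ldots,R_m)$ such that
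\begin{equation}\label{e:region}
R_B\ge H_\dQ(X_B|X_{A\setminus B})+|B|\Delta\quad\text{for all }B\subsetneq A.
\end{equation}
For a fixed input $\bx$, write $h(A)=H(\dP_{\bx_A})$ and $h(i)=h(\{i\})$. We call a nonempty set $A$ \emph{decodable} at rates $\bR$ if $\bR\in\Reg(A|\dP_{\bx_A})$. Singletons are always decodable.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recursive data exchange under ideal assumptions}\label{s:ideal}

This section is informal and is not used in the proofs. Suppose that $\Delta=0$, that rates grow continuously, and that decoders never err. The residual of $A$ is $g(A)=h(A)-R_A$, and \eqref{e:region} says that $g(A)\le g(A\setminus B)$.

One can picture $\rde$ as a level that starts at $\max_i h(i)$ and falls at unit speed. A party starts to transmit when the level reaches its entropy. Every transmitting group sends at unit speed, so its residual falls with the level. The residual of a union of several transmitting groups falls faster, and the union becomes decodable just when it catches up with the level. It then turns into a single group, already at the right height.

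At the last merger, $g(\cM)=g(S)$ for each group $S$ that merges. This means that the constraint in \eqref{e:lp} is tight for every $B=\cM\setminus S$. These sets cover each party equally often, so no feasible vector has a smaller sum.

\begin{example}
Let the type be that of $X_1=(W_1,W_2,W_3)$, $X_2=(W_1,W_2,W_4)$, $X_3=(W_1,W_5)$, where the $W_i$ are independent fair bits. The level $\lambda$ starts at $3$. At first $R_1=R_2=3-\lambda$ and $g(\{1,2\})=2\lambda-2$, so parties $1$ and $2$ merge at $\lambda=2$, as party $3$ joins in. From then on $g(\cM)=2\lambda-1$, and the protocol ends at $\lambda=1$ with $\bR=(3/2,3/2,1)$. The constraints $R_1+R_2\ge3$ and $R_3\ge1$ are both tight.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recursive data exchange: Protocol and performance}\label{s:full}

We restate $\rde$ \cite[Protocols 4--6]{TW17} as a single loop. Its parameters are the step size $\Delta>0$ and delays $\alpha_1,\ldots,\alpha_{m-1}\in[0,a]$. In \cite{TW17}, the delays are successive powers of a constant determined by $m$, so $a$ depends only on $m$. Our proof allows any delays.

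The public coins give each party $i$ its own infinite list of random functions $\cX_i^n\to\{0,1\}$, all uniform and independent. To send hash bits, the party broadcasts the values at $\bx_i$ of the next unused functions in its list.

The state consists of a partition $\sigma$ of $\cM$, a rate vector $\bR$, and a set of \emph{active} parties. A part is active if its members are. Initially, $\sigma$ consists of singletons, $\bR=0$, and $\alpha=\alpha_1$. Each party announces its type, and one party of largest entropy, say party $1$, is made active. Every round has four steps.

\begin{enumerate}
\item \emph{Transmit.} Each member $j$ of each active part $S$ sends $\lceil n\Delta/|S|\rceil$ hash bits, and $R_j$ grows by $\Delta/|S|$.

\item \emph{Activate.} Let the \emph{leader} $T$ be an active part of largest entropy, with ties broken by a fixed rule. An inactive party $i$ becomes active if
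\begin{equation}\label{e:test}
R_T\ge h(T)-h(i)+\alpha\Delta.
\end{equation}
The entropies here are computed from the announced types.

\item \emph{Decode.} Each active party $j$ lists the pairs $(A,\by_A)$ such that $A$ strictly contains its part, $\by_j=\bx_j$, each $\by_i$ with $i\in A$ agrees with all hash bits sent by party $i$, and $\bR\in\Reg(A|\dP_{\by_A})$. It sends $\nack$ if the list is empty. If there is just one maximal listed set $A$, and no set is listed twice, it sends $(\ack,A)$ and adopts $\by_A$ as its estimate. In all other cases it sends $\err$.

\item \emph{Merge.} The protocol aborts if there is an $\err$, or if there is an $\ack$ but no set is acknowledged by all its members. Otherwise, each set acknowledged by all its members replaces the parts it contains. If now $\sigma=\{\cM\}$, the parties output their estimates and stop. If not, and $\sigma$ has changed, one member of each part announces the type of that part, and $\alpha$ moves to the next delay.
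\end{enumerate}

\begin{remark}
In \cite{TW17}, inactive parties are marked by the rate $-1$; here they have rate $0$. The leader is chosen there among all parts. This is the same choice when ties favor active parts, because no inactive party has larger entropy than an active one. We have also made explicit that every party passing \eqref{e:test} is activated and that a decoder keeps its own sequence fixed, as the analysis in \cite{TW17} assumes.
\end{remark}

\begin{theorem}\label{t:main}
Let $c=2m+4(m-1)(m+a)$ and $L=\Delta^{-1}\log|\cX_\cM|+c$. For every $n$, every $\Delta>0$, and every input $\bx$, there is an event $\cE$, determined by the public coins and of probability at most
\[
\epsilon_n=3^m L\,p(n)\,2^{-n\Delta},
\]
outside which $\rde$ attains omniscience within $L$ rounds and communicates at most
\begin{equation}\label{e:length}
\ell(\dP_\bx)=n\Rco(\dP_\bx)+cn\Delta+m(m+3)L+m^2\lceil\log p(n)\rceil
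\end{equation}
bits.
\end{theorem}

This is \cite[Theorem 3]{TW17} with explicit constants. With $L_0=\Delta^{-1}\log|\cX_\cM|+m$, the two bounds are written there as
\[
C_1L_0\,p(n)2^{-n\Delta}\qquad\text{and}\qquad n\Rco(\dP_\bx)+C_2n\Delta+C_3L_0+C_4\log n,
\]
where the $C_i$ depend only on $m$. To compare, note that $L\le cL_0$. The last term of \eqref{e:length} pays for announcing types and corresponds to $C_4\log n$. Its dependence on the alphabets can be removed: unless $\epsilon_n\ge1$, in which case $\cE$ may be taken to be the sure event, we have $\log p(n)<n\Delta$, and the term is at most $m^2(n\Delta+1)$. Thus $C_1=3^mc$, $C_2=c+m^2$, $C_3=m(m+3)c+m^2$, and any $C_4\ge0$ will do.

The theorem also shows that the growing delays of \cite{TW17} are unnecessary. Setting them all to zero gives $c\le4m^2$.

For IID data, we take $\Delta=1/\sqrt n$ and abort any execution that would exceed $L$ rounds, which does not affect Theorem~\ref{t:main}. In the two corollaries, implied constants may depend on $m$, $a$, the alphabets, and the distribution.

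\begin{corollary}\label{c:iid}
For IID data with any distribution $\dP$, the error probability of $\rde$ tends to $0$, and its expected length is at most $n\Rco(\dP)+\cO(\sqrt n)$. If the protocol is cut off at $nr_n$ bits, where $\sqrt n\,(r_n-\Rco(\dP))\to\infty$, the error probability still tends to $0$.
\end{corollary}

This contains \cite[Corollary 4]{TW17}, where the excess is $\cO(\sqrt{n\log n})$ bits.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to secret key agreement}\label{s:sk}

Let $\Pi$ be the transcript of a protocol and $U$ its public coins. A binary string $K$ of random length is an \emph{$(\epsilon,\delta)$-secret key} if all parties output $K$ with probability at least $1-\epsilon$, and
\[
\|\dP_{K\Pi U}-\dP_{\tilde K\Pi U}\|\le\delta.
\]
Here $\|\cdot\|$ is the variational distance, and $\tilde K$ is a string of fresh fair bits of the same length as $K$. Splitting the distance according to this length gives the form of the definition used in \cite{TW17}. For a known distribution $\dP$, the best key rate is $C(\dP)=H(\dP)-\Rco(\dP)$ \cite{CN04}. As in \cite{CN04,TW17}, we obtain a key by attaining omniscience and hashing the data.

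\begin{corollary}\label{c:sk}
There is a protocol that, for IID data with any distribution $\dP$ and without knowledge of $\dP$, generates an $(\epsilon_n,\delta_n)$-secret key with $\epsilon_n,\delta_n\to0$ and expected length at least $nC(\dP)-\cO(\sqrt n)$.
\end{corollary}

The corresponding loss in \cite[Theorem 6]{TW17} is $\cO(\sqrt{n\log n})$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lemmas and proofs}\label{s:proofs}

The input $\bx$ is fixed in the first three subsections, which prove Theorem~\ref{t:main}.

\subsection{Properties of decodable sets}

Given rates $\bR$, define the residual $g(A)=h(A)+|A|\Delta-R_A$. It is submodular because $h$ is. For $B\subsetneq A$,
\begin{equation}\label{e:slack}
g(A\setminus B)-g(A)=R_B-H_{\dP_\bx}(X_B|X_{A\setminus B})-|B|\Delta.
\end{equation}
Hence \emph{$A$ is decodable if and only if it minimizes $g$ over the nonempty subsets of $A$.}

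\begin{lemma}\label{l:sets}
The maximal decodable sets form a partition of $\cM$. Every nonempty $A\subseteq\cM$ meets a part $S$ of this partition with $g(S)\le g(A)$.
\end{lemma}

\begin{proof}
If $D$ is decodable and meets $B$, then
\[
g(D\cup B)\le g(B)+g(D)-g(D\cap B)\le g(B).
\]
Let $D$ and $D'$ be intersecting decodable sets. A nonempty $B\subseteq D\cup D'$ meets one of them, say $D$. Applying the inequality twice gives $g(D'\cup D)\le g(D\cup B)\le g(B)$. So $D\cup D'$ is decodable. As singletons are decodable, the first claim follows.

For the second, let $B$ minimize $g$ over the nonempty subsets of $A$. Then $B$ is decodable, so it lies in some part $S$, and $g(S)\le g(B)\le g(A)$.
\end{proof}

\subsection{Rates in the error-free run}

The \emph{error-free run} is the deterministic process obtained from $\rde$ by using the true entropies throughout and, in Steps 3 and 4, setting $\sigma$ to be the partition of Lemma~\ref{l:sets} for the current rates. Let $\bR(t)$ and $\sigma(t)$ be its rates and partition at time $t$, that is, after $t$ rounds.

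By \eqref{e:region}, every member of a decodable set of size at least two has positive rate. So $\sigma(0)$, too, is the partition of Lemma~\ref{l:sets}. Rates never decrease, so decodable sets stay decodable, and the partition changes only by mergers. Parts that merge in round $t$ have positive rates, so they were active at time $t-1$.

The run reaches $\{\cM\}$ at some finite time $\tau$. Otherwise the partition, the delay, and the active set would eventually be constant. The rate of every active party would grow without bound, so by \eqref{e:test} all parties would be active, and $\cM$ would become decodable.

\begin{lemma}\label{l:rate}
The error-free run satisfies $R_\cM(\tau)\le\Rco(\dP_\bx)+c\Delta$ and $\tau\le L$.
\end{lemma}

\begin{proof}
Add the elapsed time to the residual by putting
\[
g_t(A)=h(A)+|A|\Delta-R_A(t)+t\Delta.
\]
The added term is the same for all sets, so \eqref{e:slack} and Lemma~\ref{l:sets} hold for $g_t$. The rate of an active part grows by $\Delta$ per round, whence
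\begin{equation}\label{e:const}
g_t(S)=g_{t-1}(S)\quad\text{if $S$ is an active part at time $t-1$.}
\end{equation}
Let $[u_t,v_t]$ be the smallest interval that contains $g_s(S)$ for all $s\le t$ and all active parts $S$ at time $s$. At time $0$ it is a single point. By \eqref{e:const}, it can grow in round $t$ only in two ways.

\emph{A merger creates a part $A$.} By Lemma~\ref{l:sets}, some part $S$ of $\sigma(t-1)$ meets $A$ and satisfies $g_{t-1}(S)\le g_{t-1}(A)$. This $S$ is one of the merging parts, so it is active at time $t-1$. The rate $R_A$ grows by at most $m\Delta$ in round $t$, and $A$ is then decodable. Therefore
\[
g_{t-1}(S)-(m-1)\Delta\ \le\ g_{t-1}(A)-(m-1)\Delta\ \le\ g_t(A)\ \le\ g_t(S)\ =\ g_{t-1}(S),
\]
and so $u_{t-1}-(m-1)\Delta\le g_t(A)\le v_{t-1}$.

\emph{A party $i$ is activated.} Since $R_i=0$, the test \eqref{e:test} in a round $s\le t$ with leader $T$ reads, by \eqref{e:const},
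\[
g_s(\{i\})\ge g_{s-1}(T)+(\alpha+1-|T|)\Delta.
\]
It succeeds in round $t$, so $g_t(\{i\})\ge u_{t-1}-(m-1)\Delta$. Also $g_{t-1}(\{i\})\le v_{t-1}+a\Delta$, because the test failed in round $t-1$ or, when $t=1$, because $h(i)\le h(1)$. Thus $g_t(\{i\})\le v_{t-1}+(a+1)\Delta$.

In any round, then, the interval grows by at most $(m-1)\Delta$ at the lower end and $(a+1)\Delta$ at the upper end. There are at most $m-1$ mergers and $m-1$ activations, so
\[
v_\tau-u_\tau\le w\Delta,\qquad\text{where } w=2(m-1)(m+a).
\]

Now let $\bR^*$ attain the minimum in \eqref{e:lp} for $\dP_\bx$, and let $S$ be one of the $k\ge2$ parts that merge into $\cM$ in round $\tau$. Both $g_\tau(S)=g_{\tau-1}(S)$ and $g_\tau(\cM)$ lie in $[u_\tau,v_\tau]$. By \eqref{e:slack} with $A=\cM$ and $B=\cM\setminus S$,
\[
R_{\cM\setminus S}(\tau)\le H_{\dP_\bx}(X_{\cM\setminus S}|X_S)+(m+w)\Delta\le R^*_{\cM\setminus S}+(m+w)\Delta.
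\]
Summing over $S$ counts each party $k-1$ times. Hence
\[
R_\cM(\tau)\le R^*_\cM+\frac{k}{k-1}(m+w)\Delta\le\Rco(\dP_\bx)+c\Delta,
\]
since $c=2(m+w)$. Finally, each round adds at least $\Delta$ to $R_\cM$, and $\Rco(\dP_\bx)\le\log|\cX_\cM|$. So $\tau\le L$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Let $\cE$ be the event that there are a time $1\le t\le\tau$, sets $\emptyset\ne B\subsetneq A\subseteq\cM$, and a sequence $\by_A$ such that
\begin{enumerate}
\item[(i)] $\{i\in A:\by_i\ne\bx_i\}=B$ and $\bR(t)\in\Reg(A|\dP_{\by_A})$;
\item[(ii)] for each $i\in B$, the first $\lceil nR_i(t)\rceil$ hash functions of party $i$ agree on $\by_i$ and $\bx_i$.
\end{enumerate}
The rates here belong to the error-free run and do not depend on the coins. Fix $t$, $A$, and $B$. A sequence satisfying (i) has $\by_{A\setminus B}=\bx_{A\setminus B}$ and a type $\dQ$ with $H_\dQ(X_B|X_{A\setminus B})\le R_B(t)-\Delta$. There are at most $p(n)2^{n(R_B(t)-\Delta)}$ such sequences, and each satisfies (ii) with probability at most $2^{-nR_B(t)}$. There are at most $3^mL$ choices of $(t,A,B)$, so $\Pr(\cE)\le\epsilon_n$.

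Suppose that $\cE$ does not occur. We show by induction that $\rde$ follows the error-free run, with correct estimates and correct announced types. Assume this up to time $t-1<\tau$. Steps 1 and 2 of round $t$ then agree with the error-free run, and each party $i$ has sent at least $\lceil nR_i(t)\rceil$ hash bits. A wrong sequence on the list of party $j$ would satisfy (i) and (ii) with $j\notin B$. The list therefore consists exactly of the pairs $(A,\bx_A)$ in which $A$ is decodable and strictly contains the part of $j$ in $\sigma(t-1)$. By Lemma~\ref{l:sets}, the list is empty if this part survives in $\sigma(t)$, and otherwise its only maximal set is the new part containing $j$. All members of a new part are active, so all of them acknowledge it. Thus Step 4 produces $\sigma(t)$ with correct estimates and types. In particular, every party outputs $\bx$ after $\tau\le L$ rounds.

It remains to count bits. The hashes take at most $nR_\cM(\tau)+mL$ bits, including rounding. Each message in Step 3 takes at most $m+2$ bits, for a total of at most $m(m+2)L$. Types are announced on at most $m-1$ occasions and take at most $m^2\lceil\log p(n)\rceil$ bits in all. Together with Lemma~\ref{l:rate}, this gives \eqref{e:length}. \qed

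\subsection{Proofs of Corollaries~\ref{c:iid} and~\ref{c:sk}}

Let $\dQ$ be the random type of the IID data $X_\cM^n$. Since $\Delta=1/\sqrt n$, we have $L=\cO(\sqrt n)$, $n\epsilon_n\to0$, and $\ell(\dQ)=n\Rco(\dQ)+\cO(\sqrt n)$. For $\emptyset\ne B\subsetneq\cM$, put
\[
Z_B=\frac1n\sum_{s=1}^n\log\frac{1}{\dP(X_{B,s}|X_{\cM\setminus B,s})}-H_\dP(X_B|X_{\cM\setminus B}),
\qquad Z=\sum_B|Z_B|.
\]
Each $Z_B$ is an average of $n$ centered IID variables of finite variance, so $\bE Z=\cO(n^{-1/2})$. Nonnegativity of divergence gives
\[
H_\dQ(X_B|X_{\cM\setminus B})\le H_\dP(X_B|X_{\cM\setminus B})+Z_B.
\]
Adding $Z$ to every coordinate of an optimal vector in \eqref{e:lp} for $\dP$ thus gives a feasible vector for $\dQ$. Consequently,
\begin{equation}\label{e:iid}
\ell(\dQ)\le n\Rco(\dP)+mnZ+\cO(\sqrt n),
\qquad
\bE\,\ell(\dQ)\le n\Rco(\dP)+\cO(\sqrt n).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{c:iid}]
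The error probability is at most $\epsilon_n$. Every execution has at most $L$ rounds of $\cO(\sqrt n)$ bits each, so the expected length is at most $\bE\,\ell(\dQ)+\cO(n\epsilon_n)$, and \eqref{e:iid} applies. Cutting off at $nr_n$ bits adds at most $\Pr(\ell(\dQ)>nr_n)$ to the error probability. This tends to $0$ by \eqref{e:iid} and Markov's inequality for $Z$.
\end{proof}

For the key, we use the leftover hash lemma in the following form (see \cite{Ren05,HTW16}). Let $X$ be uniform on a set of size $N$, let $V$ be a function of $X$ with at most $\nu$ values, and let $F$ be an independent, uniformly random function into $\{0,1\}^\kappa$. Then, with $\dP_{\mathtt{unif}}$ uniform on $\{0,1\}^\kappa$,
\[
\|\dP_{F(X)VF}-\dP_{\mathtt{unif}}\times\dP_{VF}\|\le\tfrac12\sqrt{2^\kappa\nu/N}.
\]

\begin{proof}[Proof of Corollary~\ref{c:sk}]
After running $\rde$, the parties use fresh public coins to choose a random function for each type. The key $K$ is the resulting hash of $X_\cM^n$, of length
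\[
\kappa(\dQ)=\max\big\{0,\ \lfloor nH(\dQ)-\ell(\dQ)-\log p(n)-\sqrt n\rfloor\big\}.
\]
Each party applies this rule to its estimate, so all obtain $K$ outside $\cE$.

Let $\Pi'$ equal $\Pi$ outside $\cE$ and the empty string on $\cE$. Condition on $\dQ$ and on the coins of $\rde$. Then $X_\cM^n$ is uniform on at least $2^{nH(\dQ)}/p(n)$ sequences, and $\Pi'$ is a function of it with at most $2^{\ell(\dQ)+1}$ values. By the leftover hash lemma, the conditional laws of $(K,\Pi',U)$ and $(\tilde K,\Pi',U)$ are within $2^{-\sqrt n/2}$ of each other if $\kappa(\dQ)>0$. They coincide if $\kappa(\dQ)=0$. Averaging, and then replacing $\Pi'$ by $\Pi$ in both laws, gives secrecy with $\delta_n=2^{-\sqrt n/2}+2\epsilon_n$.

Finally, $X_\cM^n$ is determined by its type and its index in the type class, so $nH(\dP)\le\log p(n)+n\,\bE H(\dQ)$. With \eqref{e:iid}, this yields $\bE\,\kappa(\dQ)\ge nC(\dP)-\cO(\sqrt n)$.
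\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BBF05}
M.~B\'ar\'asz, J.~Becker, and A.~Frank, ``An algorithm for source location in directed graphs,'' \emph{Oper. Res. Lett.}, vol.~33, no.~3, pp.~221--230, 2005.

\bibitem{CAZDLS16}
C.~Chan, A.~Al-Bashabsheh, Q.~Zhou, N.~Ding, T.~Liu, and A.~Sprintson, ``Successive omniscience,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.

\bibitem{CZ10}
C.~Chan and L.~Zheng, ``Mutual dependence for secret key agreement,'' in \emph{Proc. Conf. Information Sciences and Systems}, 2010.

\bibitem{CK11}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\bibitem{CN04}
I.~Csisz\'ar and P.~Narayan, ``Secrecy capacities for multiple terminals,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~12, pp.~3047--3061, 2004.

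\bibitem{DCZKS16}
N.~Ding, C.~Chan, Q.~Zhou, R.~A. Kennedy, and P.~Sadeghi, ``Determining optimal rates for communication for omniscience,'' arXiv:1611.08367, 2016.

\bibitem{DSR19}
N.~Ding, P.~Sadeghi, and T.~Rakotoarivelo, ``Part II: A practical approach for successive omniscience,'' arXiv:1912.11814, 2019.

\bibitem{Dra04}
S.~C. Draper, ``Universal incremental Slepian--Wolf coding,'' in \emph{Proc. Allerton Conf. Communication, Control, and Computing}, 2004.

\bibitem{HTW16}
M.~Hayashi, H.~Tyagi, and S.~Watanabe, ``Secret key agreement: General capacity and second-order asymptotics,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~7, 2016.

\bibitem{MPEGR11}
N.~Milosavljevic, S.~Pawar, S.~El~Rouayheb, M.~Gastpar, and K.~Ramchandran, ``Optimal deterministic polynomial-time data exchange for omniscience,'' arXiv:1108.6046, 2011.

\bibitem{PB26}
M.~Pathegama and S.~Bhattacharya, ``Tightness of the partition bound for multiterminal secret key capacity,'' arXiv:2611.29616, 2026.

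\bibitem{Ren05}
R.~Renner, ``Security of quantum key distribution,'' Ph.D. dissertation, ETH Z\"urich, 2005.

\bibitem{TW17}
H.~Tyagi and S.~Watanabe, ``Universal multiparty data exchange and secret key agreement,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~7, pp.~4057--4074, 2017; arXiv:1605.01033.

\bibitem{TW17b}
H.~Tyagi and S.~Watanabe, ``Optimality of the recursive data exchange protocol,'' in \emph{Proc. IEEE Int. Symp. Information Theory}, 2017, pp.~2855--2859.

\bibitem{YH10}
E.-H. Yang and D.-K. He, ``Interactive encoding and decoding for one way learning: Near lossless recovery with side information at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~4, 2010.

\end{thebibliography}

\end{document}
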